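\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large An Elementary Proof of the Sharp Planar\\
Fractional Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 49Q20; Secondary 52A40, 52A10.}
\footnotetext{{\it Key words and phrases}. fractional perimeter,
isoperimetric inequality, covariogram, lens.}}

\vspace{-0.7cm}

\begin{center}
\begin{minipage}{13cm}
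{\small {\bf Abstract.}\quad
This article gives a short elementary proof of the theorem, due to Lin,
Yang, Yang, Yuan and Zhang and to Frank and Ivanisvili, that the disk has
the largest fractional perimeter among planar domains of given boundary
length. We show that the disk is extremal at each distance separately: if
$\Omega\subset\mathbb R^2$ is a bounded domain with $C^1$ boundary of length
$2\pi$ and $B_1$ is the unit disk, then, for any $t\in(0,\infty)$,
$$
\int_{\mathbb S^1}|\Omega\setminus(\Omega+tu)|\,d\sigma(u)
\le\int_{\mathbb S^1}|B_1\setminus(B_1+tu)|\,d\sigma(u).
$$
Integration against $t^{-1-s}\,dt$ then gives the theorem. The proof modifies
Schmidt's proof of the classical isoperimetric inequality, replacing his
comparison circle by the two halves of a lens. It needs no reduction to
convex bodies, no variation of the domain, and no energy inequality.}
\end{minipage}
\end{center}

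\tableofcontents

\section{Introduction}

In the plane, the classical isoperimetric inequality says that a set $E$ of
finite area $|E|$ and perimeter $\operatorname{Per}(E)$ satisfies
\begin{equation}\label{eq:iso}
4\pi|E|\le[\operatorname{Per}(E)]^2
\end{equation}
and that, up to null sets, the only extremal sets of positive area are disks
(see, for example, \cite[Theorem 14.1]{m12}, and \cite{o79} for refinements).

The perimeter has a nonlocal counterpart. For $n\ge2$ and $s\in(0,1)$, a
measurable set $E\subset\mathbb R^n$ has \emph{fractional $s$-perimeter}
$$
P_s(E):=\int_E\int_{\mathbb R^n\setminus E}\frac{dy\,dx}{|x-y|^{n+s}}.
$$
At fixed volume, balls minimize $P_s$; see \cite{al89,fs08}. In the opposite
direction, Maz'ya \cite[Problem 1]{m18} asked for the least constant $C$ such
that any bounded smooth domain $\Omega\subset\mathbb R^n$ satisfies
$$
P_s(\Omega)\le C\left[\mathcal H^{n-1}(\partial\Omega)\right]^{\frac{n-s}{n-1}},
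$$
where $\mathcal H^{n-1}$ is the Hausdorff measure of dimension $n-1$.

For $n=2$, this problem was solved independently by Lin et al.\ \cite{lyyyz26}
and by Frank and Ivanisvili \cite{fi26}. Both proofs pass to convex bodies.
The first then follows the outer parallel bodies, using a fractional
Willmore-type inequality of D\"ohrer and Dohmen \cite{dd26}. The second
establishes the existence and the regularity of a maximizer and analyzes its
Euler--Lagrange equation. The convex case also follows from the
Brunn--Minkowski inequality for $P_s$ of Liu et al.\ \cite{lls26}.
Fan et al.\ \cite{flz26} settled the case $n=3$ by combining two
change-of-variables formulas on the space of chords with H\"older's inequality
and Bj\"orck's theorem \cite{b56} on distance energies on the sphere. Their
argument carries over to $n=2$ and is the shortest earlier route that we know.
Finally, Frank et al.\ \cite{filyyyz26} solved the problem in every dimension,
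by means of optimal pairings of the endpoints of line sections and a
one-dimensional comparison inequality for the resulting distribution functions.

The purpose of this article is to give a simpler proof of the planar result
\cite[Theorem 1.1]{lyyyz26}, which reads as follows.

\begin{theorem}\label{thm:main}
For any $s\in(0,1)$ and any bounded domain $\Omega\subset\mathbb R^2$ with
$C^1$ boundary,
\begin{equation}\label{eq:main}
P_s(\Omega)\le\frac{P_s(B_1)}{(2\pi)^{2-s}}
\left[\mathcal H^1(\partial\Omega)\right]^{2-s}.
\end{equation}
The unit disk $B_1$ gives equality and, with $\Gamma$ the Gamma function,
\begin{equation}\label{eq:const}
P_s(B_1)=\frac{2^{2-s}\pi^{\frac32}\Gamma\left(\frac{3-s}{2}\right)}
{s(1-s)\Gamma\left(\frac{4-s}{2}\right)}.
\end{equation}
\end{theorem}

\begin{remark}
We deduce Theorem \ref{thm:main} from an inequality that does not involve $s$
(Theorem \ref{thm:trans}) and that, to our knowledge, has not been stated
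before. It shows that the disk remains a maximizer when $|x-y|^{-2-s}$ is
replaced by an arbitrary nonnegative Borel function of $|x-y|$. It also yields
the extension of \eqref{eq:main} to sets of finite perimeter and the cases of
equality, both first obtained in \cite{fi26}; see Corollary \ref{cor:BV}.
\end{remark}

The proof has three steps. First, polar coordinates express $P_s(\Omega)$
through the areas $|\Omega\setminus(\Omega+tu)|$, where $t\in(0,\infty)$ and $u$
is a unit vector. Second, we bound each such area by an integral over
$\partial\Omega$ of the support function of an auxiliary set $K$, minus $|K|$
(Proposition \ref{prop:dir}). This uses only the divergence theorem and a change
of variables along the boundary curve. Third, we normalize the boundary length
to $2\pi$, take for $K$ the intersection of two unit disks whose common chord has
length $t$, and average over $u$. The bound becomes $\operatorname{Per}(K)-|K|$,
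which is exactly $|B_1\setminus(B_1+tu)|$.

Several of these ideas have earlier sources. The second step adapts Schmidt's
proof of \eqref{eq:iso} (see \cite{s39} and \cite[Section 1-7]{dc76}), and
\eqref{eq:bonnesen} below is a classical inequality of Bonnesen type.
Estimating in a fixed direction by a boundary integral whose rotational mean is
a multiple of the perimeter is also the scheme of
\cite[Proposition 2.6]{filyyyz26}, the earlier work closest to ours. The lens
was suggested by the lower bound of Santal\'o and Hadwiger for the measure of
the congruent copies of one domain that lie inside another
(see \cite[Chapter 7]{s04}), because a unit disk contains the lens as soon as
it contains its two tips. Our proof does not use that bound. What we add is the
comparison at a single distance $t$ by means of the lens, together with the
direct proof of Proposition \ref{prop:dir}. We make no claim for $n\ge3$.

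Section \ref{sec:trans} contains the first two steps and the computation of
$P_s(B_1)$. Section \ref{sec:sharp} contains the third step and the proof of
Theorem \ref{thm:main}. Its last subsection, on sets of finite perimeter, is a
supplement on which nothing else depends.

We close the introduction with some notation. A \emph{domain} is a nonempty
connected open set. We write $x=(x_1,x_2)$ for points of $\mathbb R^2$,
$e_2:=(0,1)$, $B_R$ for the open disk of radius $R$ about the origin, and
$\sigma$ for arc length on the unit circle $\mathbb S^1$. Lebesgue measure on
$\mathbb R$ or $\mathbb R^2$ is denoted by $|\cdot|$, and $\nu=(\nu_1,\nu_2)$ is
the outward unit normal of $\partial\Omega$. The \emph{support function} of a
nonempty compact set $K\subset\mathbb R^2$ is $h_K(v):=\max_{z\in K}z\cdot v$.

\section{From Fractional Perimeter to a Boundary Integral}\label{sec:trans}

In Subsection \ref{sec:functional}, we write $P_s$ in terms of translations and
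evaluate it on the disk. In Subsection \ref{sec:dir}, we estimate the effect of
one translation by a boundary integral.

\subsection{The Translation Functional}\label{sec:functional}

For any measurable set $E\subset\mathbb R^2$ of finite area and any
$t\in(0,\infty)$, let
$$
T_E(t):=\int_{\mathbb S^1}|E\setminus(E+tu)|\,d\sigma(u).
$$
The substitution $y=x-tu$ and Tonelli's theorem give the standard formula
\begin{equation}\label{eq:polar}
P_s(E)=\int_0^\infty T_E(t)\,\frac{dt}{t^{1+s}}.
\end{equation}

\begin{lemma}\label{lem:disk}
Let $R,t\in(0,\infty)$ and $s\in(0,1)$. Then
\begin{equation}\label{eq:Tdisk}
T_{B_R}(t)=2\pi R\int_{-1}^1\min\left\{t,2R\sqrt{1-r^2}\right\}dr.
\end{equation}
Moreover, $P_s(B_R)=R^{2-s}P_s(B_1)$ and \eqref{eq:const} holds.
\end{lemma}

\begin{proof}
An interval $J$ of length $\ell$ satisfies $|J\setminus(J+t)|=\min\{t,\ell\}$.
Applying this to the chords of $B_R$ parallel to $u$, we obtain
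\eqref{eq:Tdisk}. Since
$\int_0^\infty\min\{t,\ell\}t^{-1-s}\,dt=\frac{\ell^{1-s}}{s(1-s)}$,
it follows from \eqref{eq:polar} that
$$
P_s(B_R)=\frac{\pi(2R)^{2-s}}{s(1-s)}\int_{-1}^1(1-r^2)^{\frac{1-s}2}\,dr.
$$
The last integral is a beta integral, equal to
$\sqrt\pi\,\Gamma(\frac{3-s}2)/\Gamma(\frac{4-s}2)$.
\end{proof}

\subsection{An Estimate in a Fixed Direction}\label{sec:dir}

Throughout this subsection, $\Omega\subset\mathbb R^2$ is a bounded domain with
$C^1$ boundary and
\begin{equation}\label{eq:K}
K:=\left\{x\in\mathbb R^2:\ |x_1|\le b,\ |x_2|\le k(x_1)\right\},
\end{equation}
where $b\in(0,\infty)$ and $k:[-b,b]\to[0,\infty)$ is continuous with $k(0)>0$.
Thus $|K|=2\int_{-b}^bk(r)\,dr$. Our aim is the following estimate.

\begin{proposition}\label{prop:dir}
If $|\Omega|\ge|K|$ and $t:=2k(0)$, then
\begin{equation}\label{eq:dir}
|\Omega\setminus(\Omega+te_2)|+|K|\le\int_{\partial\Omega}h_K(\nu)\,d\mathcal H^1.
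\end{equation}
\end{proposition}

Since $\Omega$ is connected, its projection onto the first axis is an open
interval. After a translation of $\Omega$, which changes neither side of
\eqref{eq:dir}, this interval is $(-w,w)$. For any $r\in(-w,w)$, let
$$
\Omega_r:=\{y\in\mathbb R:\ (r,y)\in\Omega\}\ \ \text{and}\ \
N(r):=\#\{y\in\mathbb R:\ (r,y)\in\partial\Omega\}.
$$
The set $\Omega_r$ is nonempty, bounded, and open, so $2\le N(r)\le\infty$.
The next lemma is the computation behind Schmidt's proof, with a free function
$g$.

\begin{lemma}\label{lem:schmidt}
For any continuous piecewise affine function $g:[-w,w]\to[-b,b]$,
\begin{equation}\label{eq:schmidt}
\int_{\partial\Omega}h_K(\nu)\,d\mathcal H^1
\ge\int_\Omega g'(x_1)\,dx+\int_{-w}^wk(g(r))N(r)\,dr.
\end{equation}
\end{lemma}

\begin{proof}
For any $x\in\partial\Omega$, both points $(g(x_1),\pm k(g(x_1)))$ belong to $K$,
and hence
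$$
h_K(\nu(x))\ge g(x_1)\nu_1(x)+k(g(x_1))|\nu_2(x)|.
$$
We integrate over $\partial\Omega$. By the divergence theorem for the Lipschitz
field $(g(x_1),0)$, the first term gives $\int_\Omega g'(x_1)\,dx$. In the second
term, $|\nu_2|$ is the absolute value of the derivative of $x_1$ with respect to
arc length. The change of variables $r=x_1$, counted with multiplicity
(see, for instance, \cite[Section 3.3]{eg92}), therefore gives the last integral
in \eqref{eq:schmidt}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dir}]
We distinguish two cases.

\emph{Case 1: $w\le b$.} Let $\lambda:=b/w$ and $g(r):=\lambda r$. From
\eqref{eq:schmidt} and $N\ge2$, we obtain
\begin{equation}\label{eq:bonnesen}
\int_{\partial\Omega}h_K(\nu)\,d\mathcal H^1\ge\lambda|\Omega|+\frac{|K|}{\lambda}.
\end{equation}
The right-hand side equals $|\Omega|+|K|+(\lambda-1)(|\Omega|-|K|/\lambda)$,
which is at least $|\Omega|+|K|$ because $\lambda\ge1$ and $|\Omega|\ge|K|$.
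This implies \eqref{eq:dir}.

\emph{Case 2: $w>b$.} Let $a:=w-b$ and
$g(r):=\operatorname{sgn}(r)\max\{|r|-a,0\}$. Geometrically, we cut $K$ along the
vertical axis and slide its two parts to the two ends of $\Omega$. From
\eqref{eq:schmidt}, using $N(r)\ge2$ for $a<|r|<w$ and $k(g(r))=t/2$ for
$|r|\le a$, we obtain
\begin{equation}\label{eq:three}
\int_{\partial\Omega}h_K(\nu)\,d\mathcal H^1
\ge|K|+\int_{a<|r|<w}|\Omega_r|\,dr+\int_{-a}^a\frac{tN(r)}2\,dr.
\end{equation}
Both integrands on the right-hand side are at least
$|\Omega_r\setminus(\Omega_r+t)|$. This is clear for the first. For the second,
if exactly one of $y$ and $y-t$ belongs to $\Omega_r$, then the segment from
$(r,y-t)$ to $(r,y)$ meets $\partial\Omega$. Thus the symmetric difference of
$\Omega_r$ and $\Omega_r+t$ is covered by $N(r)$ intervals of length $t$. As
these two sets have the same measure,
$2|\Omega_r\setminus(\Omega_r+t)|\le tN(r)$. Now \eqref{eq:dir} follows from
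\eqref{eq:three} and Fubini's theorem.
\end{proof}

\begin{remark}\label{rem:iso}
The derivation of \eqref{eq:bonnesen} uses neither $w\le b$ nor $|\Omega|\ge|K|$.
For $K=\overline{B_1}$, it gives
$\mathcal H^1(\partial\Omega)\ge\lambda|\Omega|+\pi/\lambda\ge2\sqrt{\pi|\Omega|}$.
This is Schmidt's proof of \eqref{eq:iso} for $\Omega$.
\end{remark}

\section{The Sharp Translation Inequality}\label{sec:sharp}

We can now compare $\Omega$ with the disk at each distance $t$.

\begin{theorem}\label{thm:trans}
Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^1$ boundary of length
$2\pi R$. Then, for any $t\in(0,\infty)$,
$$
T_\Omega(t)\le T_{B_R}(t).
$$
\end{theorem}

Before proving this, we deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R:=\mathcal H^1(\partial\Omega)/(2\pi)$. By \eqref{eq:polar}, Theorem
\ref{thm:trans}, and Lemma \ref{lem:disk},
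$$
P_s(\Omega)\le P_s(B_R)=R^{2-s}P_s(B_1),
$$
which is \eqref{eq:main}. Equality for $\Omega=B_1$ is evident, and
\eqref{eq:const} was shown in Lemma \ref{lem:disk}.
\end{proof}

Subsection \ref{sec:lens} describes the set $K$ that we use, and Subsection
\ref{sec:proof} proves Theorem \ref{thm:trans}.

\subsection{The Lens}\label{sec:lens}

For any $\theta\in(0,\frac\pi2)$, let
$$
K_\theta:=\left\{x\in\mathbb R^2:\ (|x_1|+\cos\theta)^2+x_2^2\le1\right\}
$$
be the intersection of the closed unit disks centered at $(\pm\cos\theta,0)$.
This lens has the form \eqref{eq:K} with $b=1-\cos\theta$ and $k(0)=\sin\theta$.

\begin{lemma}\label{lem:lens}
Let $\theta\in(0,\frac\pi2)$ and $t:=2\sin\theta$. Then
$$
|K_\theta|=2\theta-\sin2\theta,\qquad
\int_{\mathbb S^1}h_{K_\theta}\,d\sigma=4\theta,\qquad
T_{B_1}(t)=2\pi(2\theta+\sin2\theta).
$$
\end{lemma}

\begin{proof}
The lens consists of two segments of a unit disk, each with central angle
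$2\theta$. Hence its area is $2\theta-\sin2\theta$ and its perimeter is
$4\theta$. The second identity is then Cauchy's formula
$\int_{\mathbb S^1}h_K\,d\sigma=\operatorname{Per}(K)$ for planar convex bodies
(see, for instance, \cite[Chapter 1]{s04}). Finally, for any $u\in\mathbb S^1$,
the centers of $B_1$ and $B_1+tu$ are at distance $2\cos(\frac\pi2-\theta)$, so
$$
|B_1\setminus(B_1+tu)|=\pi-|K_{\frac\pi2-\theta}|=2\theta+\sin2\theta,
$$
which gives the third identity.
\end{proof}

\subsection{Proof of the Sharp Translation Inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Since $T_{\lambda E}(\lambda t)=\lambda^2T_E(t)$ for any $\lambda\in(0,\infty)$,
we may assume that $R=1$. If $t\ge2$, then the classical isoperimetric
inequality (Remark \ref{rem:iso}) gives
$$
T_\Omega(t)\le2\pi|\Omega|\le2\pi|B_1|=T_{B_1}(t).
$$

Now let $t=2\sin\theta$ with $\theta\in(0,\frac\pi2)$. If $|\Omega|<|K_\theta|$,
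then $T_\Omega(t)\le2\pi|\Omega|<2\pi|K_\theta|\le T_{B_1}(t)$ by Lemma
\ref{lem:lens}. So assume that $|\Omega|\ge|K_\theta|$. For any
$u\in\mathbb S^1$, let $Q_u$ be the rotation taking $u$ to $e_2$. Proposition
\ref{prop:dir}, applied to $Q_u\Omega$ and $K_\theta$, gives
$$
|\Omega\setminus(\Omega+tu)|
\le\int_{\partial\Omega}h_{K_\theta}(Q_u\nu(x))\,d\mathcal H^1(x)-|K_\theta|.
$$
For fixed $x$, the map $u\mapsto Q_u\nu(x)$ is an isometry of $\mathbb S^1$.
Integrating in $u$ and using Lemma \ref{lem:lens} and
$\mathcal H^1(\partial\Omega)=2\pi$, we conclude that
$$
T_\Omega(t)\le2\pi\cdot4\theta-2\pi(2\theta-\sin2\theta)
=2\pi(2\theta+\sin2\theta)=T_{B_1}(t).
$$
This proves Theorem \ref{thm:trans}, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{Sets of Finite Perimeter and Cases of Equality}\label{sec:BV}

We finally recover the more general statement \cite[Theorem 1.1]{fi26}, with a
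remainder term. Here $\operatorname{Per}$ is the distributional perimeter. We use
two standard facts. One is \eqref{eq:iso} with its cases of equality. The other
is that, for any set $E$ of finite area and finite perimeter, there are bounded
open sets $E_j$ with smooth boundary such that $|E_j\triangle E|\to0$ and
$\mathcal H^1(\partial E_j)\to\operatorname{Per}(E)$
(see \cite[Theorem 13.8]{m12} and the remarks after it).

\begin{corollary}\label{cor:BV}
Let $E\subset\mathbb R^2$ be measurable with $|E|\in(0,\infty)$ and
$\operatorname{Per}(E)=2\pi R<\infty$. Then $T_E\le T_{B_R}$ on $(0,\infty)$ and,
for any $s\in(0,1)$,
\begin{equation}\label{eq:remainder}
P_s(B_R)-P_s(E)\ge\frac{2\pi}{s(2R)^s}\left(\pi R^2-|E|\right)\ge0.
\end{equation}
In particular, $P_s(E)=P_s(B_R)$ if and only if $E$ is a disk up to a null set.
\end{corollary}

\begin{proof}
Suppose first that $E$ is bounded and open with smooth boundary. It has finitely
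many components $\Omega_i$, with boundary lengths $2\pi R_i$ and $\sum_iR_i=R$.
By \eqref{eq:Tdisk}, the quotient $T_{B_\rho}(t)/\rho$ is nondecreasing in
$\rho$. Together with Theorem \ref{thm:trans}, this gives
$$
T_E(t)\le\sum_iT_{\Omega_i}(t)\le\sum_iT_{B_{R_i}}(t)
\le\sum_i\frac{R_i}{R}T_{B_R}(t)=T_{B_R}(t).
$$
The inequality extends to general $E$ by approximation, because
$|T_{E_j}(t)-T_E(t)|\le4\pi|E_j\triangle E|$ and $T_{B_R}(t)$ is continuous in $R$.

For $t\ge2R$, we also have $T_{B_R}(t)-T_E(t)\ge2\pi(\pi R^2-|E|)$. Inserting
these two bounds into \eqref{eq:polar} yields the first inequality in
\eqref{eq:remainder}, and the second is \eqref{eq:iso}. If $P_s(E)=P_s(B_R)$,
then equality holds in \eqref{eq:iso}, so $E$ is a disk up to a null set. The
converse is clear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al89}
F. J. Almgren, Jr. and E. H. Lieb, Symmetric decreasing rearrangement is
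sometimes continuous, J. Amer. Math. Soc. 2 (1989), 683--773.

\bibitem{b56}
G. Bj\"orck, Distributions of positive mass, which maximize a certain
generalized energy integral, Ark. Mat. 3 (1956), 255--269.

\bibitem{dc76}
M. P. do Carmo, Differential Geometry of Curves and Surfaces, Prentice-Hall,
Englewood Cliffs, NJ, 1976.

\bibitem{dd26}
E. D\"ohrer and A. Dohmen, A Fenchel theorem for the Gauss maps and uniqueness
of minimizers of nonlocal curvature energies, arXiv:2604.02042.

\bibitem{eg92}
L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions,
CRC Press, Boca Raton, FL, 1992.

\bibitem{flz26}
S. Fan, G.-D. Li and J. Zhang, Balls maximize fractional perimeter at fixed
perimeter in $\mathbb R^3$, arXiv:2612.14454.

\bibitem{fi26}
R. L. Frank and P. Ivanisvili, Sharp comparison between the perimeter and its
fractional analogue in two dimensions, arXiv:2609.14513.

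\bibitem{filyyyz26}
R. L. Frank, P. Ivanisvili, X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang,
A sharp fractional perimeter inequality and a comparison of isoperimetric
deficits, arXiv:2612.22544.

\bibitem{fs08}
R. L. Frank and R. Seiringer, Non-linear ground state representations and sharp
Hardy inequalities, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{lyyyz26}
X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, A sharp planar fractional
isoperimetric inequality, arXiv:2609.19052.

\bibitem{lls26}
Y. Liu, X. Lu and Q. Sun, Brunn--Minkowski inequalities for chord integrals and
fractional perimeters, arXiv:2611.36482.

\bibitem{m12}
F. Maggi, Sets of Finite Perimeter and Geometric Variational Problems,
Cambridge University Press, Cambridge, 2012.

\bibitem{m18}
V. Maz'ya, Seventy five (thousand) unsolved problems in analysis and partial
differential equations, Integral Equations Operator Theory 90 (2018),
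Paper No. 25.

\bibitem{o79}
R. Osserman, Bonnesen-style isoperimetric inequalities, Amer. Math. Monthly 86
(1979), 1--29.

\bibitem{s04}
L. A. Santal\'o, Integral Geometry and Geometric Probability, second edition,
Cambridge University Press, Cambridge, 2004.

\bibitem{s39}
E. Schmidt, \"Uber das isoperimetrische Problem im Raum von $n$ Dimensionen,
Math. Z. 44 (1939), 689--788.

\end{thebibliography}

\end{document}
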